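\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\la}{\lambda}
\newcommand{\rad}{\mathrm{rad}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title[Stable blowup for the strong field Skyrme model]{Stable blowup for the strong field Skyrme model via a multiplier identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, McNulty, and Sch\"orkhuber showed that the strong field limit of the $(5+1)$-dimensional, co-rotational Skyrme model has an explicit self-similar solution which is nonlinearly stable in backward light cones. We give a short proof of their theorem. The central difficulty is to exclude unstable eigenvalues of a non-self-adjoint operator. So far this has been done by constructing an approximate solution of a recurrence relation and estimating its error on a complex half-plane. We show that, once the symmetry mode has been factored out, a single multiplier identity suffices. A known change of variables removes the derivative nonlinearities, and the proof is completed by one contraction argument. Every computation can be checked by hand.
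\end{abstract}

\maketitle

\section{Introduction}

Skyrme's model \cite{S61} is a field theory for maps from Minkowski space $\R^{1+d}$ into the sphere $\mathbb S^d$. Its action is the sum of the wave maps action and a term which is quartic in the derivatives of the map. A co-rotational map is described by its polar angle $\psi=\psi(t,r)$, and the field equations then reduce to one quasilinear wave equation. For $d=3$ the quartic term prevents co-rotational blowup, see \cite{J26} and the references therein. For $d=5$ it does not \cite{M24}, and the singularities found there are governed by the quartic term alone.

\subsection{The strong field limit}
Keeping only the quartic term and setting $d=5$, one obtains, wherever $0<\psi<\pi$, the scale invariant equation
\begin{equation}\label{eq:psi}
\partial_t^2\psi-\partial_r^2\psi-\frac2r\partial_r\psi+\cot(\psi)\big((\partial_t\psi)^2-(\partial_r\psi)^2\big)+\frac{3\sin(2\psi)}{2r^2}=0.
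\end{equation}
McNulty \cite{M20} proved that it has a self-similar solution. Chen, McNulty, and Sch\"orkhuber \cite{CMS} found the explicit solution
\[
\psi^T(t,r)=U\Big(\frac{r}{T-t}\Big),\qquad U(\rho)=2\arctan\Big(\frac{2\rho}{\sqrt{5-\rho^2}}\Big),
\]
and established its stability. The purpose of this paper is to give a simpler proof of that result.

\subsection{The main result}
We regard $u=r^{-1}\psi$ as a radial function on $\R^{1+7}$ and write $\Box=\partial_t^2-\partial_r^2-\frac6r\partial_r$. Dividing Equation \eqref{eq:psi} by $r$ gives
\begin{equation}\label{eq:u}
\Box u-F(ru,r\partial_ru,r\partial_tu,r)=0,
\end{equation}
where
\[
F(x,y,z,r)=-\frac{\cot(x)(z^2-y^2)}{r}-\frac{2(1-x\cot(x))y}{r^2}-\frac{\frac32\sin(2x)-2x-x^2\cot(x)}{r^3}.
\]
Solutions are real valued, and at $r=0$ the equation is understood by continuity. With $\tilde U(\rho)=\rho^{-1}U(\rho)$, the blowup solution becomes $u^T(t,r)=(T-t)^{-1}\tilde U(\frac{r}{T-t})$. We study it in the cone
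\[
\mathfrak C_T:=\{(t,x)\in[0,T)\times\R^7:|x|\le T-t\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{CMS}}]\label{thm:main}
There exist $\delta\in(0,1)$, $c>1$, and $\omega>0$ with the following property. Suppose that $f,g\in C^\infty_\rad(\overline{\B^7_2})$ are real valued and
\[
\|(f,g)\|_{H^6(\B^7_2)\times H^5(\B^7_2)}\le\frac\delta c.
\]
Then there is exactly one $T\in[1-\delta,1+\delta]$ for which Equation \eqref{eq:u} has a solution $u\in C^\infty_\rad(\mathfrak C_T)$ with
\begin{equation}\label{eq:data}
u(0,\cdot)=u^1(0,\cdot)+f,\qquad\partial_tu(0,\cdot)=\partial_tu^1(0,\cdot)+g\qquad\text{on }\overline{\B^7_T}
\end{equation}
which is of the form
\[
u(t,r)=\frac1{T-t}\Big[\tilde U\Big(\frac r{T-t}\Big)+\varphi\Big(t,\frac r{T-t}\Big)\Big],
\]
where, for all $t\in[0,T)$,
\begin{equation}\label{eq:decay}
\big\|\big(\varphi(t,\cdot),(T-t)\partial_t\varphi(t,\cdot)\big)\big\|_{H^5(\B^7)\times H^4(\B^7)}\lesssim(T-t)^\omega.
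\end{equation}
The function $u$ is the only solution of \eqref{eq:u} and \eqref{eq:data} in $C^\infty_\rad(\mathfrak C_T)$, and $T$ is a Lipschitz continuous function of $(f,g)$.
\end{theorem}

We add two comments.
\begin{itemize}
\item The time derivative in \eqref{eq:decay} is the derivative $\partial_\tau=(T-t)\partial_t$ in similarity time. In the statement printed in \cite{CMS} the factor $T-t$ is missing. This is a misprint. What is proved there is the decay of $(\varphi,\partial_\tau\varphi+\rho\partial_\rho\varphi+\varphi)$ in $H^5\times H^4$, which is equivalent to \eqref{eq:decay}. Without the factor the estimate is false, as we show in Appendix \ref{app}. The appendix plays no role in the proof of the theorem.
\item We use no stability or spectral result for any blowup solution. Besides textbook facts on Sobolev spaces, elliptic regularity, and the linear wave equation, the only input is the classical theorem on compact perturbations of semigroup generators, recalled as Theorem \ref{thm:EN}.
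\end{itemize}

\subsubsection{Discussion and related results}
The substitution $w=\cos\psi$ turns Equation \eqref{eq:psi} into the equivariant Yang--Mills equation. This correspondence was observed for $d=3$ by Bizo\'n, Chmaj, and Tabor \cite{BCT99}. Jeong \cite{J26} describes it in all dimensions and also uses the variable $(1-\cos\psi)/r^2$ that we adopt below. The function $\cos U$ is Bizo\'n's Yang--Mills profile \cite{B02}. Donninger \cite{D14} proved that this profile is nonlinearly stable provided it is mode stable, and Costin, Donninger, Glogi\'c, and Huang \cite{CDGH16} proved mode stability. For extensions, see Glogi\'c \cite{G22a} and Donninger and Ostermann \cite{DO24}.

One could therefore approach Theorem \ref{thm:main} by quoting the Yang--Mills theory, but this would only relocate the difficulty. Both that theory and \cite{CMS} obtain mode stability from the quasi-solution method. There one expands an eigenfunction in a power series, applies Poincar\'e's theorem to the recurrence for the coefficients, designs an approximation to their ratios, and bounds the error by polynomial inequalities and the Phragm\'en--Lindel\"of principle. In \cite{CMS}, the resulting induction starts from the twentieth iterate of a nonlinear recurrence. The survey \cite{D23} presents this as the only known method, and it is also the one used in the recent paper \cite{DM26}. Softer arguments have covered part of the unstable half-plane. Sturm--Liouville theory applies for $\Re\la>1$, see \cite{CDGH16}, and for wave maps the range $\Re\la>\frac12$ was treated in \cite{DSA12}.

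Our contribution is Lemma \ref{lem:key}, which covers all of $\Re\la\ge0$ by an integration by parts. We are not aware of an earlier occurrence of this identity. It is applied to the supersymmetric partner of the eigenvalue equation, which is due to \cite{CDGH16} and which we derive again. The general idea of following a factorization by a multiplier estimate for a repulsive potential is familiar from soliton dynamics, see \cite{RS10,KMM22}. The surrounding framework of similarity coordinates, semigroups, and a Lyapunov--Perron argument is that of \cite{D14,CMS}, and the scaling argument for the free flow is in the spirit of \cite{G22}.

\subsection{Outline of the proof}

\subsubsection*{Reformulation}
In Section \ref{sec:first} we pass to $v=(1-\cos(ru))/r^2$, which solves a wave equation with a polynomial nonlinearity and no derivative terms. This replaces both the conjugation of the linearized operator and the estimates on the derivative nonlinearities in \cite{CMS}.

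\subsubsection*{The linearized flow}
In Section \ref{sec:linear} we read off the decay of the free flow from energy conservation and scaling. The potential is a compact perturbation, so only eigenvalues can obstruct decay. The multiplier identity shows that the only unstable one comes from time translation.

\subsubsection*{The nonlinear problem}
In Section \ref{sec:nonlinear} we find the solution and its blowup time together, as the fixed point of one contraction. The solution is smooth because the nonlinearity gains a derivative.

\subsection{Notation and conventions}
We write $\B^7_R$ for the open ball of radius $R$ about the origin of $\R^7$ and set $\B^7=\B^7_1$. Radial functions of $\xi\in\R^7$ are identified with functions of $\rho=|\xi|$, and $\Lambda=\xi\cdot\nabla=\rho\partial_\rho$. All semigroups are strongly continuous. We use the spaces
\[
\mc H^k:=H^k_\rad(\B^7)\times H^{k-1}_\rad(\B^7),\qquad\mc H:=\mc H^5,\qquad\mc Y:=H^6_\rad(\B^7_2)\times H^5_\rad(\B^7_2).
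\]
For $k\ge4$, the space $H^k(\B^7_R)$ is an algebra and embeds into $C(\overline{\B^7_R})$. We also need the standard \emph{composition estimate}, which follows from Moser's inequalities \cite[Chapter 13, Section 3]{T11}. If $k\ge4$, $a\in C^\infty(\overline{\B^7_R})$ is real valued, and $K$ is smooth near the graph of $a$, then $\phi\mapsto K(\cdot,a+\phi)$ is Lipschitz from a small ball about zero in the real space $H^k(\B^7_R)$ into $H^k(\B^7_R)$.

\section{First-order formulation}\label{sec:first}

Consider the functions
\[
G(x,u):=\frac{1-\cos(|x|u)}{|x|^2},\qquad J(x,v):=\frac2{|x|}\arcsin\Big(|x|\sqrt{v/2}\Big).
\]
Their power series in $|x|$ contain only even powers. Hence $G$ is smooth on $\R^7\times\R$, and $J$ is smooth on $\{v>0,\ |x|^2v<2\}$. For each $x$, the map $G(x,\cdot)$ is a diffeomorphism of $\{u>0,\ |x|u<\pi\}$ onto $\{v>0,\ |x|^2v<2\}$ with inverse $J(x,\cdot)$. We call a function $u$ \emph{admissible} if $u>0$ and $|x|u<\pi$ everywhere.

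\begin{lemma}\label{lem:subst}
An admissible $u\in C^\infty_\rad(\mathfrak C_T)$ solves Equation \eqref{eq:u} if and only if $v=G(x,u)$ solves
\begin{equation}\label{eq:v}
\Box v=9v^2-3r^2v^3.
\end{equation}
In this case, no other solution of \eqref{eq:u} in $C^\infty_\rad(\mathfrak C_T)$ has the same initial data as $u$.
\end{lemma}

\begin{proof}
Let $\psi=ru$, so that $\cos\psi=1-r^2v$ and $\sin^2\psi=r^2v(2-r^2v)$. Multiplying the left-hand side of \eqref{eq:psi} by $\sin\psi$, which is positive for $r>0$, gives
\[
\Big(\partial_t^2-\partial_r^2-\frac2r\partial_r\Big)(r^2v)+3v(2-r^2v)(1-r^2v)=r^2\big(\Box v-9v^2+3r^2v^3\big).
\]
This proves the equivalence.

Let $\hat u$ be a second solution with the same data, and let $t_0\in(0,T]$ be the supremum of the times up to which it is admissible. For $t<t_0$, the difference $G(x,\hat u)-G(x,u)$ solves a linear wave equation with a smooth potential and zero data. It vanishes by the energy inequality on truncated cones, so $\hat u=u$ for $t<t_0$. If $t_0<T$, then also $\hat u=u$ at time $t_0$, and $\hat u$ remains admissible slightly longer. Thus $t_0=T$.
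\end{proof}

Since $\cos U(\rho)=\frac{5-5\rho^2}{5+3\rho^2}$, the blowup solution is transformed into
\[
G(x,u^T)=\frac1{(T-t)^2}Q\Big(\frac{r}{T-t}\Big),\qquad Q(\rho):=\frac8{5+3\rho^2}.
\]
Note that $\rho^2Q<2$ on $[0,2]$, so $\tilde U=J(\cdot,Q)$ is smooth and admissible on $\overline{\B^7_2}$. We set
\[
g_*:=(\Lambda+2)Q=\frac{80}{(5+3\rho^2)^2},\qquad\mb Q:=(Q,g_*),\qquad\mb g_*:=\big(g_*,(\Lambda+3)g_*\big).
\]
We introduce similarity coordinates and the perturbation $\Phi=(\phi_1,\phi_2)$ by
\begin{equation}\label{eq:sim}
\tau=\log\frac T{T-t},\quad\xi=\frac x{T-t},\quad\big((T-t)^2v,(T-t)^3\partial_tv\big)(t,x)=\mb Q(\xi)+\Phi(\tau)(\xi).
\end{equation}
Equation \eqref{eq:v} on $\mathfrak C_T$ is then equivalent to the system
\begin{equation}\label{eq:system}
\partial_\tau\Phi=\tilde{\mb L}_0\Phi+\mb L'\Phi+\mb N(\Phi)
\end{equation}
on $[0,\infty)\times\overline{\B^7}$. Here, for $\mb u=(u_1,u_2)$,
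\[
\tilde{\mb L}_0\mb u=\begin{pmatrix}u_2-(\Lambda+2)u_1\\ \Delta u_1-(\Lambda+3)u_2\end{pmatrix},\quad
\mb L'\mb u=\begin{pmatrix}0\\Vu_1\end{pmatrix},\quad
\mb N(\mb u)=\begin{pmatrix}0\\9(1-\rho^2Q)u_1^2-3\rho^2u_1^3\end{pmatrix},
\]
and
\[
V=18Q-9\rho^2Q^2=\frac{144(5-\rho^2)}{(5+3\rho^2)^2}.
\]
Initial data $(v,\partial_tv)|_{t=0}=\mb Q+\mb v$ correspond to
\begin{equation}\label{eq:Phi0}
\Phi(0)=\Phi_0(\mb v,T):=\mc R_T(\mb Q+\mb v)-\mb Q,\qquad\mc R_T\mb v:=\big(T^2v_1(T\,\cdot),T^3v_2(T\,\cdot)\big).
\end{equation}

\section{The linear time evolution}\label{sec:linear}

In this section functions are complex valued.

\subsection{Semigroup theory}

\begin{proposition}\label{prop:free}
There is a family $(\mb S_0(\tau))_{\tau\ge0}$ which is a semigroup on $\mc H^k$ for every $k\ge3$ and satisfies
\[
\|\mb S_0(\tau)\mb u\|_{\mc H^k}\lesssim_ke^{-\frac32\tau}\|\mb u\|_{\mc H^k}.
\]
If $\mb u\in\mc H^{k+1}$, then $\tau\mapsto\mb S_0(\tau)\mb u$ is $C^1$ in $\mc H^k$ with derivative $\tilde{\mb L}_0\mb S_0(\tau)\mb u$.
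\end{proposition}

\begin{proof}
Extend $\mb u\in\mc H^k$ to a radial element of $H^k(\R^7)\times H^{k-1}(\R^7)$ of comparable norm, and let $w$ be the free wave with these data. Set
\[
\mb w(\tau)(\xi):=\big(e^{-2\tau}w,e^{-3\tau}\partial_tw\big)(1-e^{-\tau},e^{-\tau}\xi),\qquad\mb S_0(\tau)\mb u:=\mb w(\tau)|_{\B^7}.
\]
By finite speed of propagation, $\mb S_0(\tau)\mb u$ does not depend on the extension. The semigroup law holds because the wave equation is invariant under translations and dilations. Strong continuity is inherited from the wave flow and the dilations, and the last claim follows from the chain rule.

The wave flow conserves the norm of $\dot H^j(\R^7)\times\dot H^{j-1}(\R^7)$. Using this, scaling, and the embeddings $\dot H^i(\R^7)\hookrightarrow L^{14/(7-2i)}(\R^7)$ for $0\le i\le3$, we get
\[
\|\mb S_0(\tau)\mb u\|_{\mc H^k}\lesssim\sum_{j=3}^k\|\mb w(\tau)\|_{\dot H^j\times\dot H^{j-1}}=\sum_{j=3}^ke^{(\frac32-j)\tau}\|\mb w(0)\|_{\dot H^j\times\dot H^{j-1}}\lesssim e^{-\frac32\tau}\|\mb u\|_{\mc H^k}.\qedhere
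\]
\end{proof}

Let $\mb L_0$ be the generator of $\mb S_0$ on $\mc H$. The last claim of Proposition \ref{prop:free}, for $k=5$ and $k=4$, shows that $\mc H^6\subset\mc D(\mb L_0)$ and that $\mb L_0$ acts as $\tilde{\mb L}_0$ on its domain. The operator $\mb L'$ is bounded from $\mc H$ into $\mc H^6$ and hence compact on $\mc H$. We may therefore use the following result.

\begin{theorem}[{\cite[Theorem V.3.7 and Proposition V.3.9]{EN00}}]\label{thm:EN}
Let $A_0$ generate a semigroup on a complex Banach space whose norm decays exponentially, and let $K$ be compact. Then $A=A_0+K$ generates a semigroup $(S(\tau))_{\tau\ge0}$, and $\sigma(A)\cap\{\Re\la\ge0\}$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity. The sum $P$ of their Riesz projections commutes with $S(\tau)$, and $\|S(\tau)(1-P)\|\lesssim e^{-\omega\tau}$ for some $\omega>0$.
\end{theorem}

We set $\mb L:=\mb L_0+\mb L'$ and denote its semigroup by $(\mb S(\tau))_{\tau\ge0}$.

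\subsection{Spectral analysis}

We first pass to an ordinary differential equation. Let
\[
A_\la:=-(1-\rho^2)\partial_\rho^2+2\la\rho\partial_\rho+\la(\la-1),\qquad q_+:=\frac6{\rho^2}-V,\qquad y_*:=\rho^3g_*.
\]

\begin{lemma}\label{lem:ode}
Let $\la,\alpha\in\C$ and $\mb u\in\mc D(\mb L)$, and put $y=\rho^3u_1$. Then $(\mb L-\la)\mb u=\alpha\mb g_*$ if and only if $u_2=(\Lambda+\la+2)u_1+\alpha g_*$ and
\begin{equation}\label{eq:ode}
-(A_\la+q_+)y=\alpha(2\rho y_*'+\la y_*)\qquad\text{on }(0,1).
\end{equation}
In this case, $u_1\in C^4[0,1]$.
\end{lemma}

\begin{proof}
The first component of the equation is the formula for $u_2$. Inserting it into the second gives
\begin{equation}\label{eq:elliptic}
\big[\Delta+V-(\Lambda+\la+3)(\Lambda+\la+2)\big]u_1=\alpha(2\Lambda+\la+6)g_*.
\end{equation}
Multiplication by $\rho^3$ turns this into \eqref{eq:ode}, because $\rho^3\Delta u_1=y''-6\rho^{-2}y$ and $\rho^3(\Lambda+3)u_1=\Lambda y$. Equation \eqref{eq:elliptic} is elliptic in the open ball, so $u_1$ is smooth there. Moreover, $u_1\in H^5(\frac12,1)\subset C^4[\frac12,1]$.
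\end{proof}

Next, we factor out the symmetry mode as in \cite{CDGH16}. Define
\[
D_\la:=(1-\rho^2)\partial_\rho-(\la-1)\rho,\qquad W:=(1-\rho^2)\frac{y_*'}{y_*}=\frac{3(1-\rho^2)(5-\rho^2)}{\rho(5+3\rho^2)}.
\]
Then
\[
\frac{W^2}{1-\rho^2}=\frac{225-315\rho^2+99\rho^4-9\rho^6}{\rho^2(5+3\rho^2)^2},\qquad W'=\frac{-75-225\rho^2+99\rho^4+9\rho^6}{\rho^2(5+3\rho^2)^2}.
\]
The sum of these two functions is $q_+$. Their difference is
\begin{equation}\label{eq:qminus}
q_-:=\frac{300-90\rho^2-18\rho^6}{\rho^2(5+3\rho^2)^2}=3+(1-\rho^2)\frac{m}{\rho^2},
\end{equation}
where
\begin{equation}\label{eq:m}
m(\rho)=\frac{15(20+9\rho^2+3\rho^4)}{(5+3\rho^2)^2},\qquad m'(\rho)=-\frac{90\rho(25-\rho^2)}{(5+3\rho^2)^3}.
\end{equation}
Since $D_\la^2=(\la-1)^2-(1-\rho^2)A_\la$ and $[D_\la,W]=(1-\rho^2)W'$, we obtain
\begin{equation}\label{eq:factor}
(D_\la\pm W)(D_\la\mp W)=(\la-1)^2-(1-\rho^2)(A_\la+q_\pm).
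\end{equation}

The following lemma is the heart of the proof. The point of \eqref{eq:qminus} is that, after its value on the light cone has been subtracted, the potential contains the same factor $1-\rho^2$ as the second derivative in $A_\la$. The Schr\"odinger operator which remains when this factor is removed provides the multiplier.

\begin{lemma}\label{lem:key}
Let $b>0$, and let $m\in C^1[0,1]$ be positive with $m'<0$ on $(0,1)$. Set $M:=-\partial_\rho^2+\rho^{-2}m$. Suppose that $\Re\la\ge0$ and that $h\in C^2[0,1]$ satisfies $h(0)=h'(0)=0$ and
\begin{equation}\label{eq:partner}
(\la^2-\la+b)h+2\la\rho h'+(1-\rho^2)Mh=0\qquad\text{on }(0,1).
\end{equation}
Then $h=0$.
\end{lemma}

\begin{proof}
We have $h=O(\rho^2)$ and $h'=O(\rho)$. Thus $Mh$ is bounded, and no boundary terms arise at $\rho=0$ below. Let $E:=\int_0^1(|h'|^2+\rho^{-2}m|h|^2)\,d\rho$. Integration by parts gives
\begin{align*}
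\int_0^1h\,\overline{Mh}\,d\rho&=E-h(1)\overline{h'(1)},\\
\Re\int_0^12\rho h'\,\overline{Mh}\,d\rho&=\int_0^1\Big(-\rho\big(|h'|^2\big)'+\frac m\rho\big(|h|^2\big)'\Big)d\rho\\
&=E-|h'(1)|^2+m(1)|h(1)|^2-\int_0^1\frac{m'}\rho|h|^2\,d\rho.
\end{align*}
Letting $\rho\to1$ in \eqref{eq:partner}, we also find
\[
(\la^2-\la+b)h(1)=-2\la h'(1).
\]
If $\la\ne0$, we multiply \eqref{eq:partner} by $\la^{-1}\overline{Mh}$, integrate, and take the real part. By the three relations above, the result is
\begin{equation}\label{eq:identity}
\begin{split}
\Re\Big(\la+\frac b\la\Big)E&+\Re\Big(\frac1\la\Big)\int_0^1(1-\rho^2)|Mh|^2\,d\rho\\
&+|h'(1)|^2+m(1)|h(1)|^2+\int_0^1\frac{-m'}\rho|h|^2\,d\rho=0.
\end{split}
\end{equation}
All five terms are nonnegative. Hence the last one vanishes, and $h=0$.

If $\la=0$, then $h(1)=0$. Multiplying \eqref{eq:partner} by $\overline{Mh}$ and integrating now gives $bE+\int_0^1(1-\rho^2)|Mh|^2\,d\rho=0$, and again $h=0$.
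\end{proof}

\begin{proposition}\label{prop:modes}
The only eigenvalue of $\mb L$ with $\Re\la\ge0$ is $\la=1$. Its generalized eigenspace is spanned by $\mb g_*$.
\end{proposition}

\begin{proof}
Since $(D_1-W)y_*=0$, Equation \eqref{eq:factor} gives $(A_1+q_+)y_*=0$. Thus $\mb L\mb g_*=\mb g_*$ by Lemma \ref{lem:ode}.

Now let $\mb L\mb u=\la\mb u$ with $\mb u\ne\mb 0$ and $\Re\la\ge0$. By Lemma \ref{lem:ode}, the function $y=\rho^3u_1$ is nonzero and $(A_\la+q_+)y=0$. Set
\[
h:=(D_\la-W)y=\rho^3\Big[(1-\rho^2)g_*\Big(\frac{u_1}{g_*}\Big)'-(\la-1)\rho u_1\Big].
\]
Then $h\in C^3[0,1]$ and $h(0)=h'(0)=0$. The upper signs in \eqref{eq:factor} give
\begin{equation}\label{eq:back}
(D_\la+W)h=(\la-1)^2y.
\end{equation}
Applying $D_\la-W$ and using the lower signs, we get $(A_\la+q_-)h=0$. By \eqref{eq:qminus} and \eqref{eq:m}, Lemma \ref{lem:key} applies with $b=3$, so $h=0$. Now \eqref{eq:back} forces $\la=1$, and the formula for $h$ shows that $u_1/g_*$ is constant. Hence $\mb u$ is a multiple of $\mb g_*$.

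It remains to exclude a solution of $(\mb L-1)\mb u=\mb g_*$. We multiply \eqref{eq:ode}, with $\la=\alpha=1$, by $y_*$ and use $(A_1+q_+)y_*=0$. This yields
\[
\big[(1-\rho^2)(y'y_*-yy_*')\big]'=\big(\rho y_*^2\big)'.
\]
Integration over $(0,1)$ gives $0=y_*(1)^2$, which is false.
\end{proof}

\subsection{Main result on the linear time evolution}
Theorem \ref{thm:EN} and Proposition \ref{prop:modes} together give the following statement.

\begin{theorem}\label{thm:linear}
There are $\omega>0$ and a bounded linear functional $\ell$ on $\mc H$ with $\ell(\mb g_*)=1$ such that the projection $\mb P\mb u:=\ell(\mb u)\mb g_*$ commutes with $\mb S(\tau)$ and
\[
\mb S(\tau)\mb P=e^\tau\mb P,\qquad\|\mb S(\tau)(1-\mb P)\mb u\|_{\mc H}\lesssim e^{-\omega\tau}\|\mb u\|_{\mc H}
\]
for all $\tau\ge0$ and $\mb u\in\mc H$.
\end{theorem}

The operators $\mb S(\tau)$ preserve real valued functions, and hence so does $\mb P=\lim_{\tau\to\infty}e^{-\tau}\mb S(\tau)$.

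\section{The nonlinear time evolution}\label{sec:nonlinear}

From now on, functions are real valued.

\subsection{Estimates on the nonlinearity and the data}
By the algebra property, $\mb L'$ and $\mb N$ are continuous polynomial maps from $\mc H^k$ into $\mc H^{k+1}$ for every $k\ge4$. On the unit ball of $\mc H$ we have
\begin{equation}\label{eq:N}
\|\mb N(\mb u)-\mb N(\hat{\mb u})\|_{\mc H}\lesssim\big(\|\mb u\|_{\mc H}+\|\hat{\mb u}\|_{\mc H}\big)\|\mb u-\hat{\mb u}\|_{\mc H}.
\end{equation}

For $T\in[\frac12,\frac32]$, the chain rule gives $\|\mc R_T\mb v\|_{\mc H}+\|\partial_T\mc R_T\mb v\|_{\mc H}\lesssim\|\mb v\|_{\mc Y}$. Furthermore, $T\mapsto\mc R_T\mb Q$ is smooth, and its derivative at $T=1$ is $\mb g_*$. We therefore write the data \eqref{eq:Phi0} as
\[
\Phi_0(\mb v,T)=(T-1)\mb g_*+\mb r(\mb v,T).
\]
Then $\mb r(\mb 0,1)=\mb 0$ and $\|\partial_T\mb r(\mb v,T)\|_{\mc H}\lesssim\|\mb v\|_{\mc Y}+|T-1|$. Consequently,
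\begin{equation}\label{eq:r}
\|\mb r(\mb v,T)-\mb r(\hat{\mb v},\hat T)\|_{\mc H}\lesssim\|\mb v-\hat{\mb v}\|_{\mc Y}+\delta|T-\hat T|
\end{equation}
whenever $\|\mb v\|_{\mc Y}$, $\|\hat{\mb v}\|_{\mc Y}$, $|T-1|$, and $|\hat T-1|$ are at most $\delta\le\frac12$.

\subsection{The abstract Cauchy problem and the blowup time}
Let $\mc X$ be the Banach space of all $\Phi\in C([0,\infty),\mc H)$ for which $\|\Phi\|_{\mc X}:=\sup_{\tau\ge0}e^{\omega\tau}\|\Phi(\tau)\|_{\mc H}$ is finite.

\begin{proposition}\label{prop:fixed}
For all sufficiently small $\mb v\in\mc Y$ there are $\Phi\in\mc X$ and $T\in[\frac12,\frac32]$ such that
\begin{equation}\label{eq:duhamel}
\Phi(\tau)=\mb S(\tau)\Phi_0(\mb v,T)+\int_0^\tau\mb S(\tau-s)\mb N(\Phi(s))\,ds
\end{equation}
for all $\tau\ge0$. The map $\mb v\mapsto(\Phi,T)$ is Lipschitz, and $\|\Phi\|_{\mc X}+|T-1|\lesssim\|\mb v\|_{\mc Y}$.
\end{proposition}

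\begin{proof}
Equip $\mc X\times\R$ with the sum norm, and let $\mc Z_\delta$ be the closed ball of radius $\delta\le\frac12$ about $(0,1)$. For $\|\mb v\|_{\mc Y}\le\delta$ and $(\Phi,T)\in\mc Z_\delta$, define $\mb K_{\mb v}(\Phi,T)=(\Phi^+,T^+)$ by
\begin{align*}
\Phi^+(\tau)&:=\mb S(\tau)(1-\mb P)\mb r(\mb v,T)+\int_0^\tau\mb S(\tau-s)(1-\mb P)\mb N(\Phi(s))\,ds-\int_\tau^\infty e^{\tau-s}\mb P\mb N(\Phi(s))\,ds,\\
T^+&:=1-\ell\Big(\mb r(\mb v,T)+\int_0^\infty e^{-s}\mb N(\Phi(s))\,ds\Big).
\end{align*}
By \eqref{eq:N} we have $\|\mb N(\Phi(s))-\mb N(\hat\Phi(s))\|_{\mc H}\lesssim\delta e^{-2\omega s}\|\Phi-\hat\Phi\|_{\mc X}$. Moreover,
\[
\int_0^\tau e^{-\omega(\tau-s)}e^{-2\omega s}\,ds+\int_\tau^\infty e^{\tau-s}e^{-2\omega s}\,ds\lesssim e^{-\omega\tau}.
\]
Together with Theorem \ref{thm:linear} and \eqref{eq:r}, this shows that $\mb K_{\mb v}$ takes values in $\mc X\times\R$ and that
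\[
\|\mb K_{\mb v}(z)-\mb K_{\hat{\mb v}}(\hat z)\|\le C\|\mb v-\hat{\mb v}\|_{\mc Y}+C\delta\|z-\hat z\|,\qquad z,\hat z\in\mc Z_\delta,
\]
with $C\ge1$ independent of $\delta$. Fix $\delta=\frac1{2C}$ and let $\|\mb v\|_{\mc Y}\le\frac\delta{2C}$. Since $\mb K_{\mb 0}(0,1)=(0,1)$, the map $\mb K_{\mb v}$ is a contraction of $\mc Z_\delta$ into itself. Its fixed point $z_{\mb v}=(\Phi,T)$ satisfies $\|z_{\mb v}-z_{\hat{\mb v}}\|\le2C\|\mb v-\hat{\mb v}\|_{\mc Y}$ and $z_{\mb 0}=(0,1)$.

It remains to check \eqref{eq:duhamel}. Its component in $\ker\mb P$ holds because $(1-\mb P)\Phi_0=(1-\mb P)\mb r$. The equation $T^+=T$ says that $\mb P\Phi_0(\mb v,T)=-\int_0^\infty e^{-s}\mb P\mb N(\Phi(s))\,ds$. Since $\mb S(\tau)\mb P=e^\tau\mb P$, this gives the component in the range of $\mb P$.
\end{proof}

\subsection{Upgrade to classical solutions}

\begin{proposition}\label{prop:smooth}
If $\mb v$ in Proposition \ref{prop:fixed} is smooth on $\overline{\B^7_2}$, then $\Phi$ is smooth on $[0,\infty)\times\overline{\B^7}$ and solves Equation \eqref{eq:system}.
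\end{proposition}

\begin{proof}
Since $\mb L'$ is bounded, variation of constants turns \eqref{eq:duhamel} into
\begin{equation}\label{eq:duhamel0}
\Phi(\tau)=\mb S_0(\tau)\Phi_0(\mb v,T)+\int_0^\tau\mb S_0(\tau-s)\big[\mb L'\Phi(s)+\mb N(\Phi(s))\big]\,ds.
\end{equation}
The data belong to every $\mc H^k$. If $\Phi$ is continuous in $\mc H^k$, then the bracket is continuous in $\mc H^{k+1}$, and by Proposition \ref{prop:free} so is $\Phi$. Thus $\Phi\in C([0,\infty),\mc H^k)$ for all $k$. By the same proposition we may differentiate \eqref{eq:duhamel0} in each $\mc H^k$, which gives \eqref{eq:system}. The right-hand side of \eqref{eq:system} is a smooth map from $\mc H^{k+1}$ into $\mc H^k$. By induction, $\Phi\in C^\infty([0,\infty),\mc H^k)$ for all $k$, and Sobolev embedding finishes the proof.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
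Let $\delta=\frac12$, let $\omega$ be as in Theorem \ref{thm:linear}, and let $c$ be large. Then $u^1(0,\cdot)+f=\tilde U+f$ is admissible on $\overline{\B^7_2}$. Define
\begin{equation}\label{eq:vdata}
\mb v:=\Big(G(\cdot,\tilde U+f),\ \partial_uG(\cdot,\tilde U+f)\big(\partial_tu^1(0,\cdot)+g\big)\Big)-\mb Q.
\end{equation}
This pair is smooth, and it vanishes if $f=g=0$. By the composition estimate and the algebra property, the map $(f,g)\mapsto\mb v$ is Lipschitz near zero in $\mc Y$. Propositions \ref{prop:fixed} and \ref{prop:smooth} provide a time $T\in[1-\delta,1+\delta]$, which is Lipschitz in $(f,g)$, and a smooth solution $\Phi$ of \eqref{eq:system} and \eqref{eq:Phi0} with $\|\Phi\|_{\mc X}\lesssim\|(f,g)\|_{\mc Y}$. Through \eqref{eq:sim} we obtain a solution $v\in C^\infty_\rad(\mathfrak C_T)$ of \eqref{eq:v} with data $\mb Q+\mb v$.

On $\overline{\B^7}$ we have $Q\ge1$ and $\rho^2Q\le1$, and $|\phi_1|\le\frac12$ if $c$ is large. Hence $v>0$ and $r^2v<2$ on $\mathfrak C_T$. It follows that $u:=J(x,v)$ is smooth and admissible. It has the data \eqref{eq:data}, and by Lemma \ref{lem:subst} it is the unique smooth radial solution of \eqref{eq:u} with these data.

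Since $J(x/s,s^2v)=sJ(x,v)$ for $s>0$, the function $u$ has the asserted form with
\begin{align*}
\varphi(t,\cdot)&=J\big(\cdot,Q+\phi_1(\tau)\big)-J(\cdot,Q),\\
(T-t)\partial_t\varphi(t,\cdot)&=\partial_vJ\big(\cdot,Q+\phi_1(\tau)\big)\big(\phi_2(\tau)-(\Lambda+2)\phi_1(\tau)\big).
\end{align*}
By the composition estimate and the algebra property, the left-hand side of \eqref{eq:decay} is bounded by a constant times $\|\Phi(\tau)\|_{\mc H}\lesssim e^{-\omega\tau}\lesssim(T-t)^\omega$.

Finally, let $(\hat T,\hat u)$ be another pair as in the theorem. By Lemma \ref{lem:subst}, $\hat u=u$ on the smaller of the two cones. The function $u(t,0)$ is continuous on $[0,T)$, and it tends to infinity as $t\to T$ by \eqref{eq:decay} and $\tilde U(0)>0$. The same is true of $\hat u(t,0)$ and $\hat T$. Therefore $\hat T=T$.
\end{proof}

\appendix

\section{The time derivative in the decay estimate}\label{app}

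Here we show that the factor $T-t$ in \eqref{eq:decay} cannot be omitted. The reason is a slowly decaying mode. Its eigenvalue, approximately $-0.59$, was computed numerically in the Yang--Mills setting by Bizo\'n and Chmaj \cite{BC05}.

\begin{lemma}\label{lem:slow}
The operator $\mb L$ has an eigenvalue $\mu\in(-1,0)$ with a real eigenfunction $\mb f_\mu$ which is smooth on $\overline{\B^7}$.
\end{lemma}

\begin{proof}
The equation $(A_\la+q_-)h=0$ has Frobenius indices $\{4,-3\}$ at $\rho=0$ and $\{0,1-\la\}$ at $\rho=1$. For $\la\in(-1,0)$, let $h_\la$ be the solution which is analytic at $1$ with $h_\la(1)=\la(\la+1)$. The $n$-th step of the Frobenius recursion divides by $2n(\la+n-1)$, so with this normalization $h_\la$ extends continuously to $\la\in[-1,0]$. From $q_-(1)=3$ and $q_-'(1)=-15$ we find
\[
h_\la'(1)=-\tfrac12(\la+1)(\la^2-\la+3),\qquad h_\la''(1)=\tfrac{15}2\la+\tfrac14(\la^2+\la+3)(\la^2-\la+3).
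\]
Thus $h_0$ and $-h_{-1}$ are positive and decreasing just to the left of $1$. They remain so on all of $(0,1)$. Indeed, $\la(\la-1)+q_->0$, so a solution has $h''>0$ at every critical point where $h>0$.

In particular, neither function is a multiple of the solution with index $4$ at the origin. Hence $a(\la):=\lim_{\rho\to0}\rho^3h_\la(\rho)$ satisfies $a(-1)<0<a(0)$. The function $a$ is continuous, since the Wronskian of $h_\la$ and the solution $\rho^4(1+O(\rho^2))$ equals $7a(\la)(1-\rho^2)^{-\la}$. So $a(\mu)=0$ for some $\mu\in(-1,0)$, and $\rho^{-4}h_\mu$ is even, analytic, and nonzero at the origin. By \eqref{eq:factor}, $y=(D_\mu+W)h_\mu$ solves $(A_\mu+q_+)y=0$. The function $\rho^{-3}y$ is analytic on $[0,1]$, even, and nonzero at the origin. The claim now follows from Lemma \ref{lem:ode}.
\end{proof}

\begin{proposition}
There are arbitrarily small data $(f,g)$ in Theorem \ref{thm:main} for which $\|\partial_t\varphi(t,\cdot)\|_{H^4(\B^7)}$ is unbounded on $[0,T)$.
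\end{proposition}

\begin{proof}
Extend $\mb f_\mu$ smoothly and radially to $\overline{\B^7_2}$. For small $\varepsilon>0$, inverting \eqref{eq:vdata} by means of $J$ gives smooth data $(f,g)$ of size $O(\varepsilon)$ with $\mb v=\varepsilon\mb f_\mu$. By Proposition \ref{prop:fixed} and \eqref{eq:r},
\begin{equation}\label{eq:slowdata}
\|\Phi\|_{\mc X}\lesssim\varepsilon,\qquad\Phi(0)=(T-1)\mb g_*+\varepsilon\mb f_\mu+O(\varepsilon^2).
\end{equation}
Suppose that $\|\partial_t\varphi\|_{H^4}$ is bounded. Since $\varphi\to0$, we get $\|\varphi\|_{H^4}=O(T-t)$, and hence $\|\phi_1(\tau)\|_{H^4}=O(e^{-\tau})$. Equation \eqref{eq:duhamel0} and Proposition \ref{prop:free} then give $\|\Phi(\tau)\|_{\mc H}=O(e^{-\tau})$, with a constant that may depend on $\varepsilon$.

Apply Theorem \ref{thm:EN} to $\mb L-\mu$. We obtain a projection $\mb P_\mu$ of finite rank whose range contains $\mb g_*$ and $\mb f_\mu$. On this range, $\mb S$ extends to a group and the eigenvalues of $\mb L$ have real part at least $\mu$. So there are $\gamma\in(-\mu,1)$ and $\eta>0$ such that, for $\tau\ge0$,
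\[
\|\mb S(\tau)(1-\mb P_\mu)\|\lesssim e^{-(\gamma+\eta)\tau},\qquad\|\mb S(-\tau)\mb P_\mu\|\lesssim e^{(\gamma-\eta)\tau}.
\]
The number $B:=\sup_{\tau\ge0}e^{\gamma\tau}\|\Phi(\tau)\|_{\mc H}$ is finite. Hence \eqref{eq:duhamel} implies
\[
\mb P_\mu\Phi(\tau)=-\int_\tau^\infty\mb S(\tau-s)\mb P_\mu\mb N(\Phi(s))\,ds.
\]
Since $\|\mb N(\Phi(s))\|_{\mc H}\lesssim\varepsilon Be^{-\gamma s}$, this formula and \eqref{eq:duhamel} yield
\[
\|\mb P_\mu\Phi(\tau)\|_{\mc H}\lesssim\varepsilon Be^{-\gamma\tau},\qquad\|(1-\mb P_\mu)\Phi(\tau)\|_{\mc H}\lesssim(\varepsilon+\varepsilon B)e^{-\gamma\tau},
\]
with constants independent of $\varepsilon$. For small $\varepsilon$ we conclude that $B\lesssim\varepsilon$ and $\|\mb P_\mu\Phi(0)\|_{\mc H}\lesssim\varepsilon^2$. This contradicts \eqref{eq:slowdata}, because $\mb g_*$ and $\mb f_\mu$ are linearly independent.
\end{proof}

\end{document}
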